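\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ok}{\mathcal O}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\uf}{\mathfrak u}
\newcommand{\1}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Chern currents of singular metrics and their Lelong numbers]
{Chern currents of Griffiths positive singular metrics and the
positivity of their Lelong numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32L05, 32U40, 32U25, 32W20 (14C17)}

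\begin{document}

\begin{abstract}
We construct Chern and Segre currents for an arbitrary Griffiths positive
singular hermitian metric on a holomorphic vector bundle over a compact
K\"ahler manifold. They represent the Chern and Segre classes, agree with
the usual forms where the metric is smooth, and have Lelong numbers that
do not change if the metric is replaced by a comparable one. We prove that
the Chern currents, and the currents of all Schur polynomials, have
nonnegative Lelong numbers, although Chern forms of Griffiths positive
metrics can be negative. The proof rests on a local version of the
Fulton--Lazarsfeld inequalities. The currents are generalized limits of a
one-parameter regularization. For metrics with analytic singularities,
over any complex manifold, the ordinary limit exists.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A singular hermitian metric on a line bundle always has a first Chern
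current. In higher rank, where positively curved singular metrics arise on
direct images, \cite{BP}, the curvature need not have measure
coefficients, \cite{R}, and the higher Chern forms depend on it
nonlinearly. L\"ark\"ang, Raufi, Ruppenthal, and Sera, \cite{LRRS},
constructed Chern currents in degrees up to the codimension of the
degeneracy locus. L\"ark\"ang, Raufi, Sera, and Wulcan, \cite{LRSW},
reached all degrees for metrics with analytic singularities; see
\cite{LSW,S,A,AL} for later work on such metrics. The Monge--Amp\`ere
operator behind their Segre currents was extended to weights of finite
non-pluripolar energy in \cite{AWW}. For arbitrary singularities over a
compact K\"ahler manifold, Xia, \cite{X}, defined non-pluripolar Chern
currents. These discard the mass on the polar set, and so in general they
do not represent the Chern classes.

Here we remove the hypothesis of analytic singularities from the main
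theorem of \cite{LRSW} when the base is compact K\"ahler. Our currents
also have two properties that those of \cite{LRSW} lack: products do not
depend on the order of the factors, and the Chern currents have
nonnegative Lelong numbers.

Throughout, $X$ is an $n$-dimensional complex manifold, $E\to X$ is a
holomorphic vector bundle of rank $r$, $\pi\colon\PP(E)\to X$ is the
bundle of lines in $E^*$, and $L=\Ok_{\PP(E)}(1)$. We normalize
$dd^c=(i/2\pi)\partial\bar\partial$, and positivity of forms and metrics
is never meant to be strict. A singular hermitian metric $h$ on $E$ is
\emph{Griffiths positive} if $\log\|\xi\|^2_{h^*}$ is plurisubharmonic
(psh) on the total space of $E^*$. It then induces a metric $e^{-\ph}$, or
briefly $\ph$, on $L$ with psh weights. One says that $h$ has
\emph{analytic singularities} if locally $\ph=c\log|F|^2+O(1)$ for some
$c>0$ and some holomorphic tuple $F$. The \emph{degeneracy locus} of $h$
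is the set of points near which $\log\det h^*$ is unbounded. Over its
complement $\ph$ is locally bounded, \cite[Lemma~5.6]{LRSW}.

Let $\R[c_1,c_2,\ldots]$ be graded by $\deg c_j=j$. It is also freely
generated by the elements $s_j$ defined by
$(1+s_1+s_2+\cdots)(1+c_1+c_2+\cdots)=1$. The \emph{Schur polynomial} of a
partition $\lambda$ is $P_\lambda=\det(c_{\lambda_i-i+j})$; examples are
$c_k$ and $(-1)^ks_k$. Let $p\colon Y_t\to X$ be the fiber product of $t$
copies of $\PP(E)$, with projections $\varpi_j\colon Y_t\to\PP(E)$. We
call a metric $u$ on a line bundle \emph{bounded} if its weights are
locally bounded and quasi-psh. For a bounded metric $u$ on $L$ and
integers $m_1,\ldots,m_t\geq0$ we have the Bedford--Taylor product
\[
M_m(u)=(dd^c\varpi_1^*u)^{m_1}\w\cdots\w(dd^c\varpi_t^*u)^{m_t}
\]
on $Y_t$. Using fiber products as in \cite{LRSW}, we put
\begin{equation}\label{segre}
(s_{k_1}\cdots s_{k_t})(u)=(-1)^{k_1+\cdots+k_t}p_*M_m(u),
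\qquad m_j=k_j+r-1,
\end{equation}
and define $P(u)$ for all $P\in\R[c_1,c_2,\ldots]$ by linearity. If $u$ is
induced by a smooth metric $h_0$ on $E$, then $P(u)$ is the Chern--Weil
form $P(E,h_0)$, by \cite[Proposition~6]{M} and \cite[Lemma~6.3]{LRSW}.

Now let $h$ be Griffiths positive and let $\psi$ be any smooth metric on
$L$. We consider the bounded metrics
\begin{equation}\label{reg}
\ph_\eps=\log(e^\ph+\eps e^\psi),\qquad 0<\eps\leq1.
\end{equation}
If $\psi$ comes from $h_0$, then $\ph_\eps$ comes from the dual of
$h^*+\eps h_0^*$. This is the regularization that Andersson and
L\"ark\"ang, \cite{AL}, use for Segre forms. We say that $h$ is
\emph{tame} if, for all $t$ and $m$, the mass of $M_m(\ph_\eps)$ on each
compact set is bounded independently of $\eps$. We will see that this does
not depend on $\psi$.

Fix, once and for all, an ultrafilter $\uf$ on $(0,1]$ that contains all
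the intervals $(0,\delta)$. For tame $h$ we define
\begin{equation}\label{def}
P(E,h,\psi)=\lim_{\uf}P(\ph_\eps).
\end{equation}
This is a weak limit along some sequence $\eps_j\to0$. The role of $\uf$
is to make the choice of limit consistently for all $E$, $h$, $\psi$,
and~$P$.

\begin{thm}\label{thmA}
Let $h$ be a Griffiths positive singular hermitian metric on $E\to X$. If
$X$ is compact K\"ahler, or if $h$ has analytic singularities, then $h$ is
tame.

Assume that $h$ is tame, let $\psi$ be a smooth metric on $L$, and let
$P\in\R[c_1,c_2,\ldots]$ be homogeneous of degree $k\geq1$. Then
$P(E,h,\psi)$ is a closed $(k,k)$-current that is locally a difference of
closed positive currents, and the following hold.
\begin{enumerate}
\item\label{klass} It represents the class $P(E)$ in de Rham cohomology.
If $X$ is compact or $h$ has analytic singularities, it does so in
Bott--Chern cohomology.
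\item\label{smooth} It equals $P(E,h)$ on any open set where $h$ is a
smooth metric.
\item\label{invar} Its Lelong number at $x\in X$ does not depend on
$\psi$, and is unchanged if $h$ is replaced by a Griffiths positive metric
$h'$ such that $C^{-1}h\leq h'\leq Ch$ near $x$.
\item\label{pos} If $P$ is a nonnegative combination of Schur polynomials,
then all its Lelong numbers are nonnegative. In particular
\[
0\leq\nu\big(c_k(E,h,\psi),x\big)\leq\nu\big(c_1^k(E,h,\psi),x\big),
\qquad x\in X.
\]
\item\label{rank} If $\psi$ is induced by a smooth metric on $E$, then it
vanishes whenever $P$ lies in the ideal generated by the $c_j$ with $j>r$.
\end{enumerate}
\end{thm}

Theorem~1.1 in \cite{LRSW} provides, for analytic singularities, currents
$c_k(E,h,\theta)$ and $s_k(E,h,\theta)$, where $\theta=dd^c\psi$, that
represent the de Rham classes and satisfy \eqref{smooth} and the first
half of \eqref{invar}. For the rest of \eqref{klass} and \eqref{invar} in
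that setting, see \cite{AL}. It is also shown in \cite{AL} that the signed
Segre currents have nonnegative Lelong numbers, and pointed out that this
fails for the Chern currents. In Example~\ref{sign} we have
$c_2(E,h,\theta)=-3[0]$, whereas $c_2(E,h,\psi)=3[0]$. The analogue of
\eqref{rank} for non-pluripolar Chern currents is proved in \cite{X} for
metrics with small unbounded locus.

Without any condition on $X$ or $h$, there may be no current of order zero
that satisfies \eqref{smooth}, see Example~\ref{kis}. Also, for general
singularities the currents \eqref{def}, and even their Lelong numbers, can
depend on $\uf$, see Example~\ref{osc}. This does not happen in the
following two cases.

\begin{thm}\label{thmB}
Let $h$ be tame and let $\psi$ and $P$ be as in Theorem~\ref{thmA}.
\begin{enumerate}
\item\label{Bett} If $h$ has analytic singularities, then $P(\ph_\eps)$
converges as $\eps\to0$. Moreover, $s_k(E,h,\psi)$ is the Segre current
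$s_k(E,h,\theta)$ of \cite{LRSW}.
\item\label{Btva} If the degeneracy locus of $h$ lies in an analytic set
of codimension at least $k$, then $P(\ph_\eps)$ converges as $\eps\to0$ to
the current $P(E,h)$ of \cite{LRRS}.
\end{enumerate}
\end{thm}

For $P=s_k$, part \eqref{Bett} is known, \cite{Bl,AWW,AL}. The new case is
that of products in which all factors are regularized at the same rate.
The noncommutative products of \cite{LRSW} correspond instead to widely
separated rates, cf.\ \cite{LSW}. Our proof adapts MacPherson's graph
construction, \cite[Chapter~18]{F}, to bounded weights; for limits of
Chern--Weil forms attached to bundle maps, see also \cite{HL}. Part
\eqref{Btva} is close to the continuity results in \cite{S}.

The hardest statement in Theorem~\ref{thmA} is \eqref{pos}. It cannot be
deduced from pointwise positivity. The second and third Chern forms of a
smooth Griffiths positive metric are weakly positive, see \cite{W} and the
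references there, but Du, \cite{Du}, recently found such metrics in every
rank $r\geq9$ whose top Chern form is negative on an open set. We use the
following substitute.

\begin{thm}\label{thmC}
Given $n$, $r$, a Schur polynomial $P$ of degree $k$, $1\leq k\leq n$, and
$\eta>0$, there is a constant $C$ with the following property. Let
$(M,\omega)$ be a complete K\"ahler manifold of dimension $n$. Let $(E,h)$
and $(H,g)$ be holomorphic bundles on $M$ of ranks $r$ and $1$, with
smooth Griffiths positive metrics such that $c_1(E,h)\leq\omega$ and
$c_1(H,g)\leq\omega$. Then for every real test function $f$,
\[
\int_M f^2P(E,h)\w c_1(H,g)^{n-k}\geq
-\eta\int_Mf^2\omega^n-C\int_M df\w d^cf\w\omega^{n-1}.
\]
\end{thm}

The point is that $C$ is independent of $M$ and of the metrics. For
compact $M$ and $f=1$ one recovers the nonnegativity of Schur numbers that
goes back to Bloch--Gieseker, \cite{BG}, and Fulton--Lazarsfeld,
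\cite{FL}. The proof is a quantitative form of the argument in \cite{BG},
with $L^2$ Lefschetz theory, cf.\ \cite{G}, in place of cohomology.

Section~\ref{prel} collects estimates for Monge--Amp\`ere products and
Lelong numbers. They are applied to families of metrics in
Section~\ref{families}, and analytic singularities are treated in
Section~\ref{analytic}. We prove Theorems~\ref{thmC}, \ref{thmA}, and
\ref{thmB} in Sections~\ref{local}, \ref{main}, and \ref{compare}. The
examples are in Section~\ref{examples}.

\section{Preliminaries}\label{prel}

A family of currents of order zero is called \emph{bounded} if its masses
on each compact set are uniformly bounded. A bounded family $T_\eps$ has a
weak limit along $\uf$. Taking this limit is a linear and local operation
that preserves closedness and positivity.

\subsection{Bedford--Taylor products}\label{bt}
We use the following facts, see \cite{BT} and
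\cite[Chapter~III, \S3]{Dem}. If $u_0,\ldots,u_m$ are locally bounded psh
functions, then $T=dd^cu_1\w\cdots\w dd^cu_m$ is closed and positive, it
is symmetric and additive in the $u_j$, and $dd^c(u_0T)=dd^cu_0\w T$. Both
$T$ and $u_0T$ are continuous along decreasing sequences with locally
bounded limits. If $f\not\equiv0$ is holomorphic, then $\log|f|^2$ is
locally integrable with respect to $T$; in particular $T$ has no mass on
$\{f=0\}$. By multilinearity, everything except positivity extends to
functions that become psh after adding a fixed smooth function.

If $u_a$ and $v_a$ are bounded metrics on the same line bundle for each
$a$, then $u_a-v_a$ is a global function and
\begin{equation}\label{tele}
\bigwedge_{a}dd^cu_a-\bigwedge_{a}dd^cv_a=
dd^c\sum_a(u_a-v_a)\bigwedge_{b<a}dd^cv_b\w\bigwedge_{b>a}dd^cu_b.
\end{equation}

\begin{lma}\label{mass}
Let $u_{j,\eps}$ and $v_{j,\eps}$, $1\leq j\leq t$, be locally bounded psh
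functions on an open set in $\C^N$ such that
$|u_{j,\eps}-v_{j,\eps}|\leq C$. If each product of the $dd^cu_{j,\eps}$,
with repetitions allowed, is a bounded family, then so is each product of
the $dd^cu_{j,\eps}$ and the $dd^cv_{j,\eps}$.
\end{lma}

\begin{proof}
Put $u=\sum_ju_{j,\eps}$ and $v=\sum_jv_{j,\eps}$. By positivity it
suffices to treat $T_{a,b}=(dd^cu)^a\w(dd^cv)^b$. The families $T_{a,0}$
are bounded by assumption. If $b\geq1$, $\rho\geq0$ is a test function,
and $\beta=(dd^c|z|^2)^{N-a-b}$, then
\[
\int\rho\,T_{a,b}\w\beta=\int\rho\,T_{a+1,b-1}\w\beta
+\int(v-u)\,dd^c\rho\w T_{a,b-1}\w\beta.
\]
We conclude by induction on $a+b$ and, for fixed $a+b$, on $b$.
\end{proof}

\subsection{Lelong numbers}\label{lelong}
Let $B\subset\C^n$ be the unit ball and let $\tau=\log|z|^2$. If $T$ is a
difference of closed positive currents of bidimension $(q,q)$ on $B$, then
its Lelong number $\nu(T,0)$ is the mass of the signed measure
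$T\w(dd^c\tau)^q$ at the origin.

Fix a smooth $\chi\colon\R\to[0,1]$ that is $1$ on $(-\infty,-2]$ and $0$
on $[-1,\infty)$. For $R\geq2$, let $\tau_R$ be a smooth psh function that
equals $\tau$ where $\tau\geq-3R$, and put
\[
f_R=\chi(\tau/R),\qquad \sigma_R=e^{\tau_R/R}-1.
\]
Then $\sigma_R$ is psh and $f_R$ has support in $B'=\{|z|\leq1/2\}$. The
difference of $T\w(dd^c\tau)^q$ and $T\w(dd^c\tau_R)^q$ is $dd^c$ of a
current with support in $\{\tau\leq-3R\}$, and $f_R=1$ near this set.
Hence, by dominated convergence,
\begin{equation}\label{nu}
\nu(T,0)=\lim_{R\to\infty}\int f_R^2\,T\w(dd^c\tau_R)^q.
\end{equation}
Fix a test function $\rho\geq0$ on $B$ that is $1$ near $B'$, and let
$\|S\|$ denote the mass of a current $S$ on the support of $\rho$.

\begin{lma}\label{cutoff}
There is a constant $A$, independent of $R$, such that
\begin{equation}\label{point}
df_R\w d^cf_R\leq A\,dd^c\sigma_R,\qquad
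\pm dd^c(f_R^2)\leq A\,dd^c\sigma_R,
\end{equation}
and such that for all closed positive currents $S$ and $S'$ on $B$, of
bidimensions $(q,q)$ and $(q+1,q+1)$,
\begin{equation}\label{integ}
\int_{B'}S\w(dd^c\tau_R)^q\leq A\|S\|,\qquad
\int_{B'}S'\w dd^c\sigma_R\w(dd^c\tau_R)^q\leq\frac AR\|S'\|.
\end{equation}
\end{lma}

\begin{proof}
The derivatives of $f_R$ vanish unless $-2R\leq\tau\leq-R$, and there
\[
dd^c\sigma_R\geq e^{-2}\big(R^{-1}dd^c\tau+R^{-2}d\tau\w d^c\tau\big).
\]
The left hand sides in \eqref{point} are combinations, with uniformly
bounded coefficients, of the two positive forms in the parenthesis. This
gives \eqref{point}. The second integral in \eqref{integ} is at most
\[
\int\rho\,S'\w dd^c\sigma_R\w(dd^c\tau_R)^q
=\int\sigma_R\,dd^c\rho\w S'\w(dd^c\tau)^q,
\]
and $|\sigma_R|\leq(\log4)/R$ on the support of $dd^c\rho$. The first
estimate is trivial for $q=0$. For $q\geq1$ it follows in the same way, by
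moving $dd^c$ from one factor $\tau_R$ to $\rho$.
\end{proof}

\section{Tame families of metrics}\label{families}

\begin{df}
A family $(u_\eps)_{0<\eps\leq1}$ of bounded metrics on $L$ is
\emph{admissible} if $dd^cu_\eps$ is locally bounded from below by a
smooth form independent of $\eps$. It is \emph{tame} if in addition
$M_m(u_\eps)$ is a bounded family for all $t$ and $m$. Two families
$(u_\eps)$ and $(v_\eps)$ are \emph{comparable} if $u_\eps-v_\eps$ is
locally bounded, uniformly in $\eps$.
\end{df}

The family \eqref{reg} is admissible. Indeed, if $\vartheta$ is a local
smooth psh function such that $\psi+\vartheta$ is psh, then
\begin{equation}\label{shift}
\ph_\eps+\vartheta=\log\big(e^{\ph+\vartheta}+\eps e^{\psi+\vartheta}\big)
\end{equation}
is psh. Changing $\ph$ and $\psi$ by locally bounded functions gives a
comparable family. Thus the next result shows in particular that tameness
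of $h$ does not depend on $\psi$.

\begin{prop}\label{comp}
Assume that $(u_\eps)$ is tame and that $(v_\eps)$ is admissible and
comparable to $(u_\eps)$. Then $(v_\eps)$ is tame. For each homogeneous
$P$, the currents $\lim_\uf P(u_\eps)$ and $\lim_\uf P(v_\eps)$ are
locally differences of closed positive currents, and they have the same
Lelong number at every point.
\end{prop}

\begin{proof}
We may assume that $P=s_{k_1}\cdots s_{k_t}$, of degree $k\leq n$, and
work over a small coordinate ball $B$ centered at the given point. There
are a constant $C$ and a K\"ahler form $\Omega$ on
$\pi^{-1}B\cong B\times\PP^{r-1}$ such that for all $\eps$,
\[
|u_\eps-v_\eps|\leq C,\qquad dd^cu_\eps+\Omega\geq0,\qquad
dd^cv_\eps+\Omega\geq0.
\]
By a \emph{positive product} we mean a product of pullbacks under the
$\varpi_j$ of $dd^cu_\eps+\Omega$, $dd^cv_\eps+\Omega$, and $\Omega$. Those
that do not involve $v_\eps$ are bounded families, since $(u_\eps)$ is
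tame. By Lemma~\ref{mass}, applied to local potentials, all of them are.
Each product of the $dd^c\varpi_j^*u_\eps$ and $dd^c\varpi_j^*v_\eps$ is a
fixed linear combination of positive products. Since $p$ is proper, this
proves everything except the claim about Lelong numbers.

By \eqref{tele}, $P(u_\eps)-P(v_\eps)$ is a fixed linear combination of
currents $dd^cp_*(b_\eps S_\eps)$, where $|b_\eps|\leq C$ and $S_\eps$ is a
positive product. The $p_*S_\eps$ form a bounded family of closed positive
currents of bidimension $(q+1,q+1)$, where $q=n-k$. By Lemma~\ref{cutoff},
\begin{align*}
\Big|\int f_R^2\,dd^cp_*(b_\eps S_\eps)\w(dd^c\tau_R)^q\Big|
&=\Big|\int b_\eps S_\eps\w p^*\big(dd^c(f_R^2)\w(dd^c\tau_R)^q\big)\Big|\\
&\leq CA\int_{B'}p_*S_\eps\w dd^c\sigma_R\w(dd^c\tau_R)^q\leq\frac{C'}R,
\end{align*}
where $C'$ is independent of $\eps$ and $R$. Now take the limit along
$\uf$, let $R\to\infty$, and use \eqref{nu}.
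\end{proof}

The following is the standard cohomological mass bound, cf.\
\cite[Proposition~1.6]{BEGZ}.

\begin{prop}\label{kahler}
If $X$ is compact K\"ahler, then every admissible family is tame.
\end{prop}

\begin{proof}
The manifold $\PP(E)$ is compact K\"ahler, so it has a K\"ahler form
$\Omega$ with $dd^cu_\eps+\Omega\geq0$ for all $\eps$. Then
$\sum_j\varpi_j^*\Omega$ is a K\"ahler form on $Y_t$. By \eqref{tele} and
Stokes' theorem, the mass with respect to this form of a product of the
positive currents $\varpi_j^*(dd^cu_\eps+\Omega)$ and $\varpi_j^*\Omega$
does not depend on $\eps$. Finally, $M_m(u_\eps)$ is a fixed linear
combination of such products.
\end{proof}

\section{Metrics with analytic singularities}\label{analytic}

In this section $X$ is arbitrary and $h$ has analytic singularities. We
first check that one exponent can be used along a whole fiber.

\begin{lma}\label{expo}
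For each $x\in X$ there are a neighborhood $U$ and a number $c>0$ such
that, near each point of $\pi^{-1}U$, $\ph=c\log|F|^2+O(1)$ for some
holomorphic tuple $F$.
\end{lma}

\begin{proof}
The set $Z_x=\{\ph=-\infty\}\cap\pi^{-1}(x)$ is the projectivized kernel
of the semidefinite form $h^*(x)$, so it is compact and connected,
possibly empty. Cover it by finitely many open sets, each meeting $Z_x$,
on which $\ph=a_i\log|F_i|^2+O(1)$. At a point of $Z_x$ in the $i$th set,
the Lelong number of $dd^c\ph$ is a positive integer multiple of $a_i$. By
connectedness all quotients $a_i/a_j$ are rational. Hence $a_i=N_ic$ for
some $c>0$ and positive integers $N_i$, and we replace $F_i$ by its
$N_i$th tensor power. Near the remaining points of the fiber $\ph$ is
bounded and we take $F=1$. The lemma follows since $\pi$ is proper.
\end{proof}

\begin{prop}\label{conv}
For all $t$ and $m$ there is a bounded family of currents $W_\eps$ on
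$Y_t$ that converges as $\eps\to0$ and satisfies
\begin{equation}\label{pot}
M_m(\ph_\eps)-M_m(\ph_1)=dd^cW_\eps.
\end{equation}
Moreover, $h$ is tame.
\end{prop}

\begin{proof}
Let $U$ and $c$ be as in Lemma~\ref{expo}, let $Y=p^{-1}U$, and let
$q\colon Y\times\C_w\to Y$ be the projection. On $\{w\neq0\}$ we have the
bounded metrics and the current
\[
\Phi_j=\log\big(e^{\varpi_j^*\ph}+|w|^{2c}e^{\varpi_j^*\psi}\big),
\qquad T=\bigwedge_j(dd^c\Phi_j)^{m_j}.
\]

We claim that $T$ has locally finite mass near $\{w=0\}$, that its trivial
extension is closed, and that $\log|w|^2$ is locally integrable with
respect to it. This is a local statement, and by the choice of $c$ we may
assume that
\[
\Phi_j=c\log\big(|F_j|^2+|w|^2\big)+O(1)
\]
for all $j$. As in \eqref{shift}, $\Phi_j$ is quasi-psh also across
$\{w=0\}$. By Hironaka's theorem there is a smooth modification $\mu$,
biholomorphic over $\{w\neq0\}$, such that the pullback of each ideal
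$(F_j,w)$ is locally generated by one function $f_j$. Then
$\mu^*\Phi_j=c\log|f_j|^2+b_j$, where $b_j$ is locally bounded. Bounded
psh functions extend across analytic sets, so $b_j$ is quasi-psh. The
current $\widetilde T=\bigwedge_j(dd^cb_j)^{m_j}$ is closed, does not
depend on the choice of generators, and equals $\mu^*T$ where $w\neq0$. By
Section~\ref{bt}, $\log|\mu^*w|^2$ is locally integrable with respect to
$\widetilde T$. Thus $\mu_*\widetilde T$ is the trivial extension of $T$,
and the claim follows. We denote the extension by $T$ as well.

Put
\[
\ell_\eps=\max(\log|w|^2,c^{-1}\log\eps)-\max(\log|w|^2,0),\qquad
W_\eps=q_*(\ell_\eps T).
\]
As $\eps\to0$, the functions $\ell_\eps\leq0$ decrease to
$\min(\log|w|^2,0)$. By the claim and dominated convergence, $W_\eps$ is a
bounded and convergent family. Near $w=0$ we have $dd^c(\ell_\eps T)=0$,
since $\ell_\eps$ is constant there and $T$ is closed. Thus \eqref{pot}
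follows from the identity
\begin{equation}\label{slice}
q_*\big(dd^c\max(\log|w|^2,c^{-1}\log\eps)\w T\big)=M_m(\ph_\eps),
\qquad 0<\eps\leq1.
\end{equation}
To prove it, note that the first factor is the invariant probability
measure on the circle $|w|^{2c}=\eps$, and that
$\Phi_j(\cdot,w)=\varpi_j^*\ph_\eps$ for each $w$ on this circle. Hence
\eqref{slice} holds by Fubini's theorem if the weights $\varpi_j^*\ph$ are
replaced by smooth psh functions. It is local on $Y$, and both sides only
involve locally bounded weights, so the general case follows by decreasing
approximation.

Next we check that $W_\eps$ does not depend on $c$, so that it is defined
on all of $Y_t$. Substitute $w=e^{\zeta/2c}$, so that
$|w|^{2c}=e^{\operatorname{Re}\zeta}$. The pullback of $c\,\ell_\eps T$ to
$Y\times\C_\zeta$ is independent of $c$ and invariant under imaginary
translations of $\zeta$. Since $\{w\neq0\}$ corresponds to a horizontal
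strip of height $4\pi c$, the current $W_\eps$ is the fiber integral of
this pullback over a strip of height $4\pi$.

Finally, choose locally a K\"ahler form $\Omega$ with
$dd^c\ph_\eps+\Omega\geq0$. By \eqref{pot}, a product of the
$\varpi_j^*(dd^c\ph_\eps+\Omega)$ is the sum of a fixed current and $dd^c$
of a bounded family. Its action on any test form is therefore bounded in
$\eps$. Being positive, it is a bounded family, and hence $h$ is tame.
\end{proof}

\section{A local Fulton--Lazarsfeld inequality, proof of
Theorem~\ref{thmC}}\label{local}

In this section all metrics are smooth, $\|\cdot\|$ is the $L^2$ norm, and
$t$ is a real parameter.

\subsection{A quantitative hard Lefschetz theorem}
On a complete Riemannian manifold the Hodge Laplacian $\Delta=dd^*+d^*d$
is essentially self-adjoint on test forms, bounded functions of $\Delta$
commute with $d$, and $(\Delta u,u)=\|du\|^2+\|d^*u\|^2$ on the domain of
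$\Delta$. If the metric is given by a K\"ahler form $\xi$, then bounded
functions of $\Delta$ also commute with multiplication by $\xi$. See
\cite{Ch} and \cite[\S1]{G}.

\begin{lma}\label{lef}
Let $(M',\xi)$ be a complete K\"ahler manifold of complex dimension $m$.
Let $a,\gamma,e,b$ be test forms of degrees $m-1$, $m$, $m+1$, $m+1$ such
that $\xi\w a=d\gamma+e$ and $db=0$. Then
\[
\Big|\int_{M'} a\w b\Big|\leq
K\big(\|e\|+\|\gamma\|^{1/2}\|da\|^{1/2}\big)\|b\|,
\]
where $K$ depends only on $m$.
\end{lma}

\begin{proof}
Multiplication by $\xi$ is a pointwise isomorphism from degree $m-1$ to
degree $m+1$. Hence $b=\xi\w b'$ with $\|b'\|\leq K\|b\|$. For $T>0$ put
\[
G(x)=(1-e^{-Tx})/x,\qquad \sigma=d^*G(\Delta)b,\qquad b''=e^{-T\Delta}b'.
\]
Since $G(\Delta)b$ is closed, $d\sigma=b-e^{-T\Delta}b$, that is,
$b=d\sigma+\xi\w b''$. For $x\geq0$ we have $xG(x)^2\leq T$ and
$xe^{-2Tx}\leq1/T$. The spectral theorem therefore gives
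\[
\|\sigma\|\leq T^{1/2}\|b\|,\qquad\|b''\|\leq\|b'\|,\qquad
\|db''\|\leq T^{-1/2}\|b'\|.
\]
Since $a$ and $\gamma$ have compact support,
\[
\int a\w b=\pm\int da\w\sigma\pm\int\gamma\w db''+\int e\w b''.
\]
The modulus of the right hand side is at most
$K(T^{1/2}\|da\|+T^{-1/2}\|\gamma\|+\|e\|)\|b\|$. Now take the infimum
over $T$.
\end{proof}

\subsection{The top Chern form}

\begin{prop}\label{top}
Given $N\geq1$ and $\eta>0$, there is a constant $C$ with the following
property. Let $(M,\omega)$ be a complete K\"ahler manifold of dimension
$N$, and let $F\to M$ be a Griffiths positive hermitian holomorphic bundle
of rank $N$ with $c_1(F)\leq\omega$. Then for all real test functions $f$,
\[
\int_Mf^2c_N(F)\geq-\eta\|f\|^2-C\|df\|^2,
\]
where the norms are taken with respect to the measure $\omega^N$.
\end{prop}

\begin{proof}
Let $\Theta$ be $i/2\pi$ times the curvature of $F$. On each complex
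tangent line it is a semipositive endomorphism whose trace is at most
$\omega$. By polarization, $|\Theta|$ is bounded by a constant that
depends only on $N$. Define closed $(j,j)$-forms $c_j(t)$ and a function
$V_t$ by
\[
\det(I+\Theta+t\omega I)=\sum_jc_j(t),\qquad c_N(t)=V_t\,\omega^N.
\]
Then $V_t$ is a monic polynomial in $t$ with bounded coefficients. Hence
there are $t_1,K_0\geq1$, depending only on $N$, such that
\begin{equation}\label{lip}
V_{t_1}\geq0,\qquad|V_t-V_{t'}|\leq K_0|t-t'|
\quad\text{for }t,t'\in[0,t_1].
\end{equation}
Put $\delta=\min(1,\eta/K_0)$. From now on $t\in[\delta,t_1]$, and $K$
denotes various constants that depend only on $N$ and $\delta$.

\smallskip\noindent
\emph{Step 1: forms on $\PP(F)$.}
We suppress pullbacks from $M$ to $\PP(F)$. Let $\xi_0$ be the first Chern
form of $\Ok_{\PP(F)}(1)$ and let $\xi=\xi_0+t\omega$. The Chern
connection splits the tangent bundle of $\PP(F)$ into a vertical and a
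horizontal part. A computation in a normal frame shows that $\xi_0$ is the
sum of the vertical Fubini--Study form and a horizontal form given by a
diagonal entry of $\Theta$ in a unitary frame. The latter lies between $0$
and $\omega$. Thus $\xi$ is a K\"ahler form, equivalent up to a factor $K$
to the orthogonal sum of the Fubini--Study form and $\omega$. It is
complete, since $\xi\geq\delta\omega$ and $\PP(F)\to M$ is proper.

Consider the bundle $G=F^*\otimes\Ok_{\PP(F)}(1)$. Its curvature is
bounded by $K$, and
\[
c_N(G)=\det(\xi_0I-\Theta)=\xi\w\alpha+(-1)^Nc_N(t),\qquad
\alpha=\sum_{j=0}^{N-1}(-1)^jc_j(t)\w\xi^{N-1-j}.
\]
The form $\alpha$ is closed, $|\alpha|\leq K$, and its integral over each
fiber is $1$.

The inclusion $\Ok_{\PP(F)}(-1)\subset F^*$ is a section $v$ of $G$ of
unit length. Let $D$ be the Chern connection of $G$. In a normal frame for
$F$ one sees that $Dv$ vanishes on horizontal vectors, and that on
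vertical vectors it is given by the corresponding expression on
$\PP^{N-1}$. Thus $|Dv|\leq K$. Put $v^*=\langle\cdot,v\rangle$,
$\Gamma=Dv\otimes v^*$, and $D_s=D-s\Gamma$ for $0\leq s\leq1$. Since
\[
D_s^2=D^2-s(D^2v\otimes v^*-Dv\w Dv^*)+s^2\Gamma\w\Gamma,
\]
the curvatures $D_s^2$ are bounded by $K$. Moreover $D_1v=0$, so $D_1^2v=0$
and the top Chern form of $D_1$ vanishes. The Chern--Weil transgression
form is the integral over $s$ of a universal polynomial in $\Gamma$ and
$D_s^2$. We thus get a smooth form $\gamma_0$ such that
\begin{equation}\label{trans}
\xi\w\alpha+(-1)^NV_t\,\omega^N=d\gamma_0,\qquad|\gamma_0|\leq K.
\end{equation}

\smallskip\noindent
\emph{Step 2: an a priori estimate.}
We claim that if $C\geq1$ and $f$ is a real test function on $M$ with
$\|f\|=1$, then
\begin{equation}\label{apriori}
1\leq K\Big(\|(C\Delta+V_t)f\|+\|df\|
+\big(\|df\|+C\|df\|^2\big)^{1/2}\Big).
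\end{equation}
Let $u=(C\Delta+V_t)f$. We have $(\Delta f)\omega^N=d\gamma_1$, where
$\gamma_1$ is a constant multiple of $*df$. Therefore
$fV_t\omega^N=u\omega^N-Cd\gamma_1$. Multiplying \eqref{trans} by $f$ we
get $\xi\w a=d\gamma+e$, where
\[
a=f\alpha,\qquad\gamma=f\gamma_0+(-1)^NC\gamma_1,\qquad
e=-df\w\gamma_0-(-1)^Nu\,\omega^N.
\]
The form $b=f\omega^N$ is closed, being the pullback of a form of top
degree on $M$, and $\int_{\PP(F)}a\w b=\|f\|^2=1$. By Step 1,
\[
\|b\|\leq K,\quad\|da\|\leq K\|df\|,\quad\|\gamma\|\leq K(1+C\|df\|),\quad
\|e\|\leq K(\|df\|+\|u\|).
\]
Now \eqref{apriori} follows from Lemma~\ref{lef} with $m=2N-1$.

\smallskip\noindent
\emph{Step 3: decreasing $t$.}
Let
\[
\Lambda(t,C)=\inf\Big(C\|df\|^2+\int_MV_tf^2\omega^N\Big),
\]
where the infimum is over real test functions with $\|f\|=1$. This is the
bottom of the spectrum of $C\Delta+V_t$, which is essentially self-adjoint
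on test functions since $V_t$ is bounded. We claim that there is
$\kappa>0$, depending only on $N$ and $\delta$, such that for $C\geq1$,
\begin{equation}\label{gap}
\Lambda(t,C)\geq0\quad\Longrightarrow\quad\Lambda(t,2C)\geq\kappa.
\end{equation}
Assume that $\Lambda(t,C)\geq0$ and put $\Lambda=\Lambda(t,2C)\geq0$. By
Weyl's criterion there are real test functions $f_j$ with $\|f_j\|=1$ and
$\|(2C\Delta+V_t-\Lambda)f_j\|\to0$. Then
\[
\Lambda+o(1)=2C\|df_j\|^2+\int_MV_tf_j^2\omega^N
\geq C\|df_j\|^2\geq\|df_j\|^2.
\]
Apply \eqref{apriori} to $f_j$, with $2C$ in place of $C$, and let
$j\to\infty$. We get
\[
1\leq K\big(\Lambda+\Lambda^{1/2}+(\Lambda^{1/2}+2\Lambda)^{1/2}\big),
\]
which proves \eqref{gap}.

By \eqref{lip} and \eqref{gap}, $\Lambda(t,C)\geq0$ implies that
$\Lambda(t',2C)\geq0$ for all $t'\in[\delta,t_1]$ with
$|t'-t|\leq\kappa/K_0$. Starting from $\Lambda(t_1,1)\geq0$, after
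$J=\lceil K_0t_1/\kappa\rceil$ steps we arrive at
$\Lambda(\delta,2^J)\geq0$. Since $V_0\geq V_\delta-\eta$, the proposition
holds with $C=2^J$.
\end{proof}

\subsection{Schur forms}
As in \cite{FL}, we reduce the general case to that of a top Chern form.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $P=P_\lambda$. We may assume that $\lambda_1\leq r$, since otherwise
$P(E,h)=0$. Let $Q$ be the universal quotient bundle on the Grassmannian
of $k$-dimensional quotients of $\C^{k+r}$. Its quotient metric is
Griffiths positive. The dual Cauchy identity,
\cite[Chapter~I, \S4, Example~5]{Mac}, gives
\begin{equation}\label{cauchy}
c_{kr}(E\boxtimes Q)=\sum_\mu P_\mu(E,h)\w P_{\tilde\mu}(Q).
\end{equation}
Here $\mu$ runs over the partitions $r\geq\mu_1\geq\cdots\geq\mu_k\geq0$,
and $\tilde\mu$ is the conjugate of $(r-\mu_k,\ldots,r-\mu_1)$. This is an
identity between invariant polynomials in the two curvature matrices, so
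it holds for forms. The $P_{\tilde\mu}(Q)$ represent the Schubert classes.
By duality, \cite[\S14.7]{F}, there is a Schubert variety of dimension
$kr-k$ over which $P_{\tilde\lambda}(Q)$ has integral $1$ and all the
other $P_{\tilde\mu}(Q)$ have integral $0$. Let $S$ be a projective
desingularization of it, and pull $Q$ back to $S$.

On $M\times S$ consider the Griffiths positive bundle
\[
F=(E\boxtimes Q)\oplus H^{\oplus(n-k)}.
\]
Its rank $N=kr+n-k$ equals the dimension of $M\times S$. By
\eqref{cauchy}, the integral of $c_N(F)$ along $S$ is
$P(E,h)\w c_1(H,g)^{n-k}$. Fix a K\"ahler form $\omega_S\geq rc_1(Q)$ on
$S$. Then $\tilde\omega=n\omega+\omega_S$ is complete and
\[
c_1(F)=kc_1(E,h)+rc_1(Q)+(n-k)c_1(H,g)\leq\tilde\omega.
\]
Apply Proposition~\ref{top} to $F$ and the pullback of $f$. The integrals
along $S$ of $\tilde\omega^N$ and $|df|^2_{\tilde\omega}\tilde\omega^N$
are constant multiples of $\omega^n$ and $df\w d^cf\w\omega^{n-1}$, with
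constants that depend only on $n$, $r$, and $\lambda$. After rescaling
$\eta$, the theorem follows.
\end{proof}

\section{Chern currents, proof of Theorem~\ref{thmA}}\label{main}

The first assertion of the theorem follows from Propositions~\ref{kahler}
and~\ref{conv}. From now on $h$ is tame. By Proposition~\ref{comp},
$P(E,h,\psi)$ is locally a difference of closed positive currents. The
same proposition, applied over a neighborhood of $x$, gives statement
\eqref{invar}, since the families \eqref{reg} associated with $(h,\psi)$
and $(h',\psi')$ are comparable there.

\subsection{The cohomology class, proof of statement \eqref{klass}}
Let $h_0$ be a smooth metric on $E$. By \eqref{tele},
$P(\ph_\eps)-P(E,h_0)$ is $dd^c$-exact for every $\eps$. A current is
$d$-exact if and only if it annihilates all closed test forms. On a
compact manifold, by the duality between Bott--Chern and Aeppli
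cohomology, it is $dd^c$-exact if and only if it annihilates all smooth
$dd^c$-closed forms. Both conditions pass to weak limits. If $h$ has
analytic singularities, we let $\eps\to0$ in \eqref{pot} and push forward
to $X$. This shows that $P(E,h,\psi)-P(\ph_1)$ is $dd^c$-exact, and hence
so is $P(E,h,\psi)-P(E,h_0)$.

\subsection{Comparison with smooth metrics, proof of statements
\eqref{smooth} and \eqref{rank}}
Over the complement of the degeneracy locus, $\ph_\eps$ decreases to the
bounded metric $\ph$. By \eqref{shift} and monotone continuity,
$P(E,h,\psi)=P(\ph)$ there. This proves \eqref{smooth}.

\begin{lma}\label{approx}
Assume that $\psi$ is induced by a smooth metric $h_0$ on $E$. On a
neighborhood of any given point there are smooth metrics $h_{\eps,\delta}$
such that $P(E,h_{\eps,\delta})\to P(\ph_\eps)$ as $\delta\to0$, for all
$P$ and $\eps$. They are Griffiths positive if $h_0$ is.
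\end{lma}

\begin{proof}
As in \cite[Proposition~3.1]{BP}, trivialize $E$ and let $g_\delta$ be the
convolution of the matrix $h^*$ with a radial approximate identity. The
forms $g_\delta$ are smooth and decrease to $h^*$ as $\delta\to0$, and
$\log\|\xi\|^2_{g_\delta}$ is psh on $E^*$. Let $h_{\eps,\delta}$ be the
dual of $g_\delta+\eps h_0^*$. It is Griffiths positive if $h_0$ is,
because $\log(e^u+e^v)$ is psh when $u$ and $v$ are. The induced weights
on $L$ decrease to $\ph_\eps$, and they become psh after adding the
function $\vartheta$ in \eqref{shift}. Now use monotone continuity.
\end{proof}

If $P$ is as in \eqref{rank}, then $P(E,h_{\eps,\delta})=0$. Hence
$P(\ph_\eps)=0$ for all $\eps$, and \eqref{rank} follows.

\subsection{Positivity of Lelong numbers, proof of statement \eqref{pos}}
We may assume that $P$ is a Schur polynomial and that $k\leq n$. Work in a
small coordinate ball $B$ centered at $x$, with the notation of
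Section~\ref{lelong}. By \eqref{invar} we may assume that $\psi$ is
induced by a flat metric on $E|_B$. The metrics $h_{\eps,\delta}$ of
Lemma~\ref{approx} are then Griffiths positive on $B$.

Fix a complete K\"ahler form $\omega_B$ on $B$ and put
$\omega_{\eps,\delta}=c_1(E,h_{\eps,\delta})+\omega_B$. Given $\eta>0$, we
apply Theorem~\ref{thmC} to $(E,h_{\eps,\delta})$, the trivial line bundle
with the metric $e^{-\tau_R}$, the complete K\"ahler form
\[
\omega=\omega_{\eps,\delta}+dd^c\tau_R,
\]
and $f=f_R$. The constant $C=C_\eta$ does not depend on $\eps$, $\delta$,
or $R$. Expanding $\omega^n$ and $\omega^{n-1}$ and using
Lemma~\ref{cutoff}, we obtain
\[
\int f_R^2\,P(E,h_{\eps,\delta})\w(dd^c\tau_R)^{n-k}\geq
-A'\Big(\eta+\frac{C_\eta}R\Big)\sum_{j=0}^n\|\omega_{\eps,\delta}^j\|,
\]
where $A'$ depends only on $A$ and $n$. As $\delta\to0$, the positive
forms $\omega_{\eps,\delta}^j$ converge weakly to
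$\sum_i\binom ji c_1^i(\ph_\eps)\w\omega_B^{j-i}$. This is a bounded
family since $h$ is tame. Hence there is a constant $A''$, independent of
$\eps$, $R$, and $\eta$, such that
\[
\int f_R^2\,P(\ph_\eps)\w(dd^c\tau_R)^{n-k}\geq
-A''\Big(\eta+\frac{C_\eta}R\Big).
\]
Take the limit along $\uf$ and then let $R\to\infty$. By \eqref{nu},
$\nu(P(E,h,\psi),x)\geq-A''\eta$. Since $\eta$ is arbitrary, the Lelong
number is nonnegative.

By Pieri's formula $c_1^k-c_k$ is a nonnegative combination of Schur
polynomials, which gives the last assertion in \eqref{pos}. This completes
the proof of Theorem~\ref{thmA}.

\section{Comparison with earlier constructions, proof of
Theorem~\ref{thmB}}\label{compare}

If $u$ is psh with analytic singularities along $Z$ and $\alpha$ is a
smooth closed $(1,1)$-form, then the current $[dd^cu]^m_\alpha$ of
\cite[Section~3]{LRSW} is obtained by applying the operator
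\begin{equation}\label{oper}
T\mapsto[dd^cu]_\alpha\w T=dd^c(u\1_{Z^c}T)+\alpha\w\1_ZT
\end{equation}
$m$ times to $1$. This operator commutes with multiplication by smooth
closed forms. By definition,
$s_k(E,h,\theta)=(-1)^k\pi_*[dd^c\ph]_\theta^{k+r-1}$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The convergence in \eqref{Bett} follows from Proposition~\ref{conv} and
\eqref{segre}. To identify the Segre currents we use a theorem of
B\l ocki, \cite{Bl}, in the form \cite[Theorem~1.5]{AWW}: if $u$ is psh
with analytic singularities and $v$ is smooth and psh, then
\[
\big(dd^c\log(e^u+\eps e^v)\big)^m\to[dd^cu]^m_{dd^cv}.
\]
Take $u=\ph+\vartheta$ and $v=\psi+\vartheta$ as in \eqref{shift}. By
\eqref{oper}, $[dd^cu]_{dd^cv}$ is the sum of the commuting operators
$[dd^c\ph]_\theta$ and $dd^c\vartheta$. Expanding
$(dd^c(\ph_\eps+\vartheta)-dd^c\vartheta)^m$ by the binomial theorem, we
get $(dd^c\ph_\eps)^m\to[dd^c\ph]^m_\theta$. This proves \eqref{Bett}.

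For \eqref{Btva} we use the test forms of \cite{LRRS}. Let $V$ be the
analytic set, and assume as we may that $P=s_{k_1}\cdots s_{k_t}$. For
bounded metrics $u_1,\ldots,u_t$ on $L$ put
\[
S(u_1,\ldots,u_t)=(-1)^kp_*\bigwedge_j(dd^c\varpi_j^*u_j)^{k_j+r-1}.
\]
Locally, the current $T'=P(E,h)$ of \cite{LRRS} is an iterated limit of
such currents, where each $u_j$ is smooth and positive and decreases to
$\ph$, see \cite[Section~7]{LRSW}. The current $T=P(E,h,\psi)$ is the
limit along $\uf$ with $u_j=\ph_\eps$. Both are closed and of order zero,
and they agree outside $V$ by monotone continuity. By the support theorem,
\cite[Corollary~III.2.14]{Dem}, $T-T'=\sum a_i[V_i]$, where the $V_i$ are
the components of $V$ of codimension $k$.

Near a generic point of $V_i$, choose coordinates
$(z',z'')\in\C^{n-k}\times\C^k$ such that $V=\{z''=0\}$. Let
\[
\beta=\chi_1(z')\chi_2(z'')(dd^c|z'|^2)^{n-k},
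\]
where $\chi_1,\chi_2\geq0$ are cutoff functions equal to $1$ near the
origin. Then $\int_{V_i}\beta>0$, and the support of $dd^c\beta$ does not
meet $V$. By \eqref{tele},
\[
\int\big(S(u_1,\ldots,u_t)-S(\psi,\ldots,\psi)\big)\w\beta
\]
is the action on $p^*dd^c\beta$ of a sum of Bedford--Taylor products
multiplied by the functions $\pm\varpi_j^*(u_j-\psi)$. Over the support of
$dd^c\beta$ the metric $\ph$ is bounded. By monotone continuity, the two
limiting procedures therefore give the same value. Thus
$\int(T-T')\w\beta=0$, so that $a_i=0$ and $T=T'$. Since this holds for
every choice of $\uf$, the ordinary limit exists.
\end{proof}

\section{Remarks and examples}\label{examples}

Our first example shows that \eqref{def} differs from the construction in
\cite{LRSW} already for $c_2$, and that statement \eqref{pos} in
Theorem~\ref{thmA} fails for the latter.

\begin{ex}\label{sign}
Let $E$ be trivial of rank $2$ over $\C^2$, let $\psi$ be induced by the
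flat metric, and let
\[
h^*=\operatorname{diag}(|f_1|^2,|f_2|^2),\qquad f_1=z_1^2z_2,\quad
f_2=z_1z_2^2.
\]
Then $h$ is Griffiths positive with analytic singularities. Put
$\alpha_j=dd^c\log(|f_j|^2+\eps)$. Since $\alpha_j^2=0$, we have
$c_2(\ph_\eps)=s_2(\ph_\eps)=\alpha_1\w\alpha_2$. This measure has total
mass $3$, because $(f_1,f_2)$ has degree $3$ on $(\C^*)^2$. By homogeneity
it is the image of a fixed measure under $z\mapsto\eps^{1/6}z$. Hence
\[
c_2(E,h,\psi)=s_2(E,h,\psi)=3[0].
\]

In \cite{LRSW} the square of $s_1(E,h,\theta)$ is defined as
\[
p_*\big([dd^c\varpi_2^*\ph]^2_{\varpi_2^*\theta}\w T\big),\qquad
T=[dd^c\varpi_1^*\ph]^2_{\varpi_1^*\theta}.
\]
Where $z_1z_2\neq0$, the form $dd^c\ph$ is a pullback from $\PP^1$, so its
square vanishes. Thus $T$ has support over $\{z_1z_2=0\}$, where
$\varpi_2^*\ph=-\infty$. By \eqref{oper} the product equals
$\varpi_2^*\theta^2\w T$, which is zero since $\theta$ is also a pullback
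from $\PP^1$. In view of Theorem~\ref{thmB},
\[
c_2(E,h,\theta)=s_1(E,h,\theta)^2-s_2(E,h,\theta)=-3[0].
\]
\end{ex}

Next we recall Kiselman's function, \cite{K}, which shows that some
assumption is needed in Theorem~\ref{thmA}, whatever construction is used.

\begin{ex}\label{kis}
On $X=\{|z_1|<1,\ |z_2|<1/2\}$ let $u=(-x)^{1/2}(|z_2|^2-1)$, where
$x=\log|z_1|^2$. This function is psh, and it is smooth where $z_1\neq0$.
In the coordinates $(\log z_1,z_2)$ its complex Hessian has determinant
$(1-2|z_2|^2)/(4|x|)$. Hence $(dd^cu)^2$ has infinite mass near
$\{z_1=0\}$. The metric $h=e^{-u}I$ on the trivial bundle of rank $2$ is
Griffiths positive, and $c_2(E,h)=(dd^cu)^2$ where $z_1\neq0$. This form
has no extension to $X$ as a current of order zero.
\end{ex}

It was observed in \cite{AWW} that Monge--Amp\`ere currents of truncations
need not converge. The last example shows that the choice of $\uf$ can
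affect the Lelong numbers, even for a line bundle on a projective surface.

\begin{ex}\label{osc}
Let $X=\PP^1\times\PP^1$, and write $x=\log|z_1|^2$ and $y=\log|z_2|^2$ in
affine coordinates. For $x\leq-1$ put
\[
g(x)=|x|^{1/2}\sin\log|x|,\qquad b(x)=x-5|x|^{1/2},\qquad a(x)=b(x)+g(x),
\]
and extend $a$ and $b$ to $C^1$ functions that are affine for $x\geq-1$.
Since $|g''|\leq\frac54|x|^{-3/2}=b''$, both $a$ and $b$ are convex. Their
derivatives are bounded and decrease to $1$ as $x\to-\infty$. Therefore
\[
\ph=\max\big(a(x),b(x)+y\big)
\]
is the weight of a positive singular metric $h$ on $E=\Ok(d,1)$ for $d$
large. By Proposition~\ref{comp}, we may compute the Lelong number of
$c_1^2(E,h,\psi)$ at the origin using $u_\eps=\max(\ph,\log\eps)$ instead
of $\ph_\eps$.

The measure $(dd^cu_\eps)^2$ is torus invariant and has no mass on the
axes. In the variables $(x,y)$ it assigns to a set twice the area of its
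image under the subgradient of $u_\eps$. For small $\eps$, define $x_\eps$
by $a(x_\eps)=\log\eps$. The measure has three parts. The part on
$\{\ph>\log\eps\}$ increases, as $\eps\to0$, to a finite measure with no
mass at the origin. The part on the curve
$\{b(x)+y=\log\eps,\ x<x_\eps\}$ has mass $b'(x_\eps)-1$, which tends to
$0$. The rest is carried by the torus $\{x=x_\eps,\ y=g(x_\eps)\}$ and has
mass $a'(x_\eps)$, which tends to $1$.

Hence the Lelong number is $1$ if $\uf$ contains a sequence tending to $0$
along which $g(x_\eps)\to-\infty$, and it is $0$ if $\uf$ contains one
along which $g(x_\eps)=0$.
\end{ex}

\end{document}
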